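# Wall-crossing for Calabi–Yau fourfolds: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** I give a short proof of Bojko's equivariant wall-crossing theorem for Calabi–Yau four categories, including the Joyce–Song formula and the independence of the invariants from the framing. One residue computation handles all simple walls. The general formula follows by evaluating an ordered product in square-zero variables at the two ends of an interval. The proof needs neither Joyce's combinatorial analysis of flags nor stable ∞-categorical pullback diagrams.

## 1 Introduction

A virtual count of semistable objects jumps when the stability condition crosses a wall. Gross–Joyce–Tanaka [GJT] conjectured that in Calabi–Yau four (CY4) categories the jumps are iterated Lie brackets. Bojko [B] proved this equivariantly for CY4 quivers and local CY fourfolds. Bojko–Kuhn–Liu–Thimm [BKLT] then treated general categories with framing functors. Both proofs follow the long argument of Joyce [J2, §§9–11], which this note replaces.

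### 1.1 Equivariant wall-crossing

Let $\mathcal A$ be a CY4 abelian category with an action of a torus $\mathsf T$. For a class $\alpha$ and a weak stability condition $\sigma$, Joyce–Song pairs define an element $\langle\mathcal M^\sigma_\alpha\rangle$ of a Lie algebra $L$. The definition uses a framing functor, such as twisted global sections. As in [B], there are two problems.

**Problem (I).** Prove the Joyce–Song formula and the wall-crossing formula
$$\langle\mathcal M^{\sigma'}_\alpha\rangle=\sum_{\alpha_1+\dots+\alpha_n=\alpha}\widetilde U(\underline\alpha;\sigma,\sigma')\,\big[\big[\cdots[\langle\mathcal M^\sigma_{\alpha_1}\rangle,\langle\mathcal M^\sigma_{\alpha_2}\rangle],\dots\big],\langle\mathcal M^\sigma_{\alpha_n}\rangle\big].\tag{1.1}$$

**Problem (II).** Show that $\langle\mathcal M^\sigma_\alpha\rangle$ does not depend on the framing.

**Theorem 1.1** (Theorem 4.1 and §6). *Under the assumptions of §5, both problems have a positive solution. This applies to*

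1. *compactly supported sheaves, and stable pairs, on a local CY fourfold;*
2. *degree 0 representations of a CY4 dg-quiver.*

This recovers [B, Theorems 1.8, 4.12 and 4.13], without the obstruction theories required in [B, Assumption 5.10 b), c)]. The comparison needs two comments.

First, the proof in [B] takes two properties of auxiliary spaces from [J2] without listing them as hypotheses. I list them as Assumption 5.3 a) and c). In the categories above, Lemma 6.1 proves them for all stability conditions in the strict sense, for slope stability, and for the DT/PT family. For an arbitrary weak stability condition they remain hypotheses.

Second, I work in the "global" equivariant homology of [B]. The "local" formula has to be read after pushing forward to it (Remark 4.2).

### 1.2 Evaluating one product twice

Put $g=\exp\sum_\beta\langle\mathcal M^\sigma_\beta\rangle$, summed over classes of one phase. The definition of the invariants is a differential equation $\partial g=\Omega g$, where $\Omega$ counts Joyce–Song pairs.

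Now equip objects with full flags indexed by subsets $I\subset\{1,\dots,n\}$, and record $I$ by a monomial in variables $u_i$ with $u_i^2=0$. Multiply the counts of flagged objects in order of slope. The product does not depend on the stability parameter, because each wall exchanges two factors and creates their commutator. At one end of the parameter interval, the product is Taylor's formula for $g(u_1+\dots+u_n)$. At the other end, it is the same formula for a factorization of $g$ by slopes. This proves wall-crossing.

Problem (II) reduces to the fact that the differential equations for two framings are compatible.

### 1.3 Earlier work

Master spaces go back to Thaddeus [Th]. The flags, both master spaces used here, and the identities they yield are due to Mochizuki [M] and Joyce [J2]. Defining CY4 classes on Jouanolou devices is the idea of [BKLT]. I replace their use of the ∞-categorical appendix of [B] by a computation with chain complexes. The cancellation of equivariant poles follows [KLT] and [B, §8.4].

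Ordered products come from Reineke [R] and Kontsevich–Soibelman [KS]. Square-zero variables were used by Gross–Pandharipande–Siebert [GPS] to simplify scattering diagrams. I have not seen them applied to Joyce's flags.

Karpov–Moreira [KM] have a different route, through non-abelian localization, in the non-equivariant quasi-smooth case. According to [BKLT], a CY4 version is in development.

I quote the foundational facts in §3.1, the theorem of Totaro and Gross in §3.2, the Lie structures needed to state the result, and two identities for Joyce's coefficients in §7.5. No wall-crossing result is quoted.

## 2 Some notation

- Stacks are over $\mathbb C$, homology is rational, and all data are $\mathsf T$-equivariant. Put $\mathfrak t=\operatorname{Lie}\mathsf T$.
- The relative tangent bundle of a smooth map $p$ is $T_p$, and $p^!$ is smooth pullback in Borel–Moore homology.
- An auxiliary $\mathbb G_m$ has standard character $t$, and $z=c_1(t)$. Equivariant Euler classes are written $e(-)$, and $e(t\Theta)=\sum_i z^{\operatorname{rk}\Theta-i}c_i(\Theta)$.
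- Let $E_m\to B_m=(\mathbb P^m)^{\dim\mathsf T}$ approximate the universal $\mathsf T$-bundle. The homology of [B, Appendix B] is
$$H^{\mathsf T}_k(\mathcal X)=\varprojlim_m H_{k+2\dim B_m}(\mathcal X\times_{\mathsf T}E_m).$$
Write $H(\mathcal X)$ for its even part tensored with $\mathbb Q(\mathfrak t)$. Infinite sums are computed at each level $m$, where the weights of $\mathsf T$ are nilpotent.

## 3 Counting objects in CY4 categories

### 3.1 Virtual fundamental classes

A *CY4 stack* is an Artin stack $\mathcal M$ with an obstruction theory $\mathbb E\to\mathbb L_{\mathcal M}$ of the following kind. The complex $\mathbb E$ is perfect of even rank. It has a symmetric isomorphism $\mathbb E\cong\mathbb E^\vee[2]$ and an orientation, and the intrinsic normal cone is isotropic.

For a perfect complex $P$, let $o(P)$ be the standard orientation of $P\oplus P^\vee[-2]$, normalized so that the square root Euler class is $e(P)$. It is multiplicative in $P$, and $o(P^\vee[-2])=(-1)^{\operatorname{rk}P}o(P)$.

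If a torus $S$ acts, the fixed part of $\mathbb E$ is an obstruction theory on the fixed stack $\mathcal M^S$ (see [AKLPR]). Write the moving part of $\mathbb E^\vee$ as $P\oplus P^\vee[-2]$ by choosing one weight from each opposite pair. Dividing the orientation by $o(P)$ makes $\mathcal M^S$ a CY4 stack.

A quasi-projective CY4 scheme $U$ has a virtual class [OT]. One takes a self-dual resolution $F\to Q\to F^\vee$ and applies the square root Gysin map of $Q$ to the induced cone in $Q$. The result is independent of the resolution, and the Gysin map commutes with products and smooth pullback. For a $\mathbb G_m$-action, [OT, Theorem 7.1] and [P, Proposition A.5] give
$$[U]^{\rm vir}=\iota_*\frac{[U^{\mathbb G_m}]^{\rm vir}}{e(P)}.\tag{3.1}$$

### 3.2 Spaces smooth over a CY4 stack

**Lemma 3.1.** *Let $g:U\to\mathcal M$ be smooth, with $U$ affine and $\mathcal M$ a CY4 stack. Then $U$ has a CY4 obstruction theory $\mathbb F_g$, canonical up to isomorphism. Its virtual class is compatible with products and with smooth pullback between affine schemes. All of this holds equivariantly for tori.*

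*Proof.* Put $K=T_g^\vee$. Represent $g^*\mathbb E$ by a bounded complex $A$ of projective modules, and its pairing by a symmetric chain map $q:A\to A^\vee[2]$. Since $A$ and $g^*\mathbb L_{\mathcal M}$ have the same $h^1$, the connecting map $K[-1]\to g^*\mathbb L_{\mathcal M}$ lifts to $A$, uniquely up to homotopy. Call the lift $\eta$. The sequence
$$K[-1]\xrightarrow{\ \eta\ }A\xrightarrow{\ \eta^\vee q\ }K^\vee[3]$$
has zero composite for degree reasons. Let $\mathbb F_g=K\oplus A\oplus K^\vee[2]$ be its total complex. Give it the sum of $q$ and the hyperbolic form, and orient it using $o(T_g)$.

Both maps in $\mathbb F_g\to\operatorname{cone}(\eta)\to\mathbb L_U$ have cones in degrees $\le-2$. So the composite is an obstruction theory, and self-duality forces amplitude $[-2,0]$. The quadratic functions of $\mathbb F_g$ and $\mathbb E$ agree on the cone stack of $\operatorname{cone}(\eta)$. That stack contains the intrinsic normal cone of $U$, so isotropy is inherited.

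Next consider the choices, suppressing Koszul signs.

- A homotopy $h:K\to A^0$ between two lifts gives the isometry $(x,a,y)\mapsto(x,a+hx,y-h^\vee qa)$. Closed $h$ account for the choice of the map $\operatorname{cone}(\eta)\to\mathbb L_U$, since $A$ and $g^*\mathbb L_{\mathcal M}$ have the same $h^0$.
- A symmetric homotopy $k$ between two choices of $q$ is absorbed by $y\mapsto y+\eta^\vee ka$.
- A homotopy equivalence of $A$ extends by the identity.

All error terms are maps from $K$ to a non-trivial shift of $K^\vee$, so they vanish. These isomorphisms preserve orientations.

For a smooth map $p:U'\to U$ of affines, the cotangent sequence splits. Hence $\mathbb F_{gp}=p^*\mathbb F_g\oplus T_p^\vee\oplus T_p[2]$, so $Q$ and its cone pull back. The construction visibly commutes with products. It is equivariant because tori are linearly reductive. ∎

Now let $f:N\to\mathcal M$ be smooth and $S$-equivariant, where $N$ is a separated algebraic space of finite type with the equivariant resolution property. By Totaro [To] and Gross [G], this property implies $[N/S]=[Y/\mathrm{GL}_r]$ with $Y$ quasi-affine.

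Embed $Y$ equivariantly as an open subset of an affine scheme $\overline Y$. Choose a finite-dimensional subrepresentation $R\subset\mathcal O(\overline Y)$ cutting out the complement. Then $\{(y,\rho)\in\overline Y\times R:\rho(y)=1\}$ is affine, and it is an affine bundle over $Y$. It descends to an equivariant affine bundle $a:J\to N$. The space $J$ is affine, being the quotient of an affine scheme by a free $\mathrm{GL}_r$-action.

Since $a^!$ is an isomorphism, I can define $[N]^{\rm vir}$ by $a^![N]^{\rm vir}=[J]^{\rm vir}$. Applying Lemma 3.1 to fibre products shows that this class is independent of $J$ and commutes with smooth pullback.

Call $N$ *$S$-proper* if it is a separated algebraic space of finite type and $N^S$ is proper with the resolution property. The map $N^S\to\mathcal M^S$ is smooth with tangent bundle $T_f^{\rm fix}$, so I can set
$$[N]^{\rm vir}_S=\iota_*\frac{[N^S]^{\rm vir}}{e(P)\,e(T_f^{\rm mov})}.\tag{3.2}$$
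Changing $P$ multiplies numerator and denominator by the same sign.

For any smooth equivariant $p$, localization along the fibres gives
$$p^!\iota_*x=\iota_*\frac{(p^S)^!x}{e(T_p^{\rm mov})}.\tag{3.3}$$
So the classes (3.2) commute with pullback to projective and flag bundles.

**Proposition 3.2.** *If $S=\mathbb G_m$ and $N$ has the equivariant resolution property, then $[N]^{\rm vir}$ equals the right side of (3.2) after inverting $z$.*

*Proof.* The map $J^S\to N^S$ is an affine bundle with affine total space. The fixed part of $\mathbb F_{fa}$ is the obstruction theory of Lemma 3.1 for $J^S\to\mathcal M^S$. So (3.1) for $J$ has denominator $e(P)e(T_f^{\rm mov})e(T_a^{\rm mov})$. Now use (3.3) for $a$ and cancel $a^!$. ∎

**Remark 3.3.** Suppose $N$ has a global obstruction theory obtained from $f^*\mathbb E$ by the construction of Lemma 3.1, as the pair spaces in [B] do. Pulling it back to $J$ and adding $T_a^\vee\oplus T_a[2]$ gives $\mathbb F_{fa}$. So its virtual class is the one defined here.

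## 4 The formulation of wall-crossing

### 4.1 The Lie algebra

Let $\mathcal M=\bigsqcup\mathcal M_\alpha$ be the moduli stack of $\mathcal A$. It has a direct sum map $\mu$ and a scaling action $\rho$ of $B\mathbb G_m$, with rigidification $\mathcal M^{\rm rig}$. As in [B], all classes have $\chi(\alpha,\alpha)$ even.

Define $D$ by $e^{zD}x=\rho_*\big(\sum_j z^j[\mathbb P^j]\boxtimes x\big)$. Twisting a family $f$ by a line bundle with first Chern class $h$ then replaces $f_*x$ by
$$\sum_{j\ge0}\frac{D^j}{j!}f_*(h^j\cap x).\tag{4.1}$$

Let $\Theta$ be the class of $\operatorname{RHom}(E_2,E_1)[1]$ on $\mathcal M\times\mathcal M$, and let $\varepsilon_{\beta,\gamma}$ be the orientation signs of Assumption 5.1. Joyce's Lie algebra, in the equivariant form of [B, §4] and [BKLT], is $L=\bigoplus_\alpha L_\alpha$. Here $L_\alpha=H(\mathcal M_\alpha)/DH(\mathcal M_\alpha)$ and
$$[x,y]=\varepsilon_{\beta,\gamma}\operatorname{Res}_z\,\mu_*(e^{zD}\otimes1)\frac{x\boxtimes y}{e(t\Theta)}\qquad(x\in L_\beta,\ y\in L_\gamma).\tag{4.2}$$

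### 4.2 Invariants counting semistable objects

A weak stability condition $\sigma$ assigns to each non-zero effective class a phase $\phi(\alpha)$ in a totally ordered set, with $\phi(\beta+\gamma)$ weakly between $\phi(\beta)$ and $\phi(\gamma)$. An object $E$ is semistable if $\phi(E')\le\phi(E/E')$ for all $0\ne E'\subsetneq E$. Call $\alpha$ *$\sigma$-effective* if the semistable locus $\mathcal M^\sigma_\alpha$ is non-empty. Otherwise its invariant is zero.

Fix $\sigma$ and a $\sigma$-effective $\alpha$. Let $\mathcal C$ consist of $0$ and the semistable objects of phase $\phi(\alpha)$. It is closed under extensions and direct summands. A subobject $E'\subset E$ is *admissible* if $E'$ and $E/E'$ lie in $\mathcal C$. Let $B=B(\sigma,\alpha)$ be the set of classes of non-zero admissible subobjects of objects in $\mathcal M^\sigma_\alpha$.

A *framing* is an exact functor $V$ to vector spaces, from the family fixed in [B, Definition 5.3], whose domain contains $\mathcal M^\sigma_\alpha$ and is closed under summands. For $\beta\in B$ it gives a vector bundle of rank $v(\beta)>0$ on $\mathcal M^\sigma_\beta$.

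A line $\ell\subset V(E)$ *generates* $E$ if it lies in $V(E')$ for no proper admissible $E'$. The *Joyce–Song space* $N^V_\beta$ parametrizes objects of $\mathcal M^\sigma_\beta$ with a generating line, modulo scalars.

More generally, let $\pi:N\to\mathcal M^{\rm rig}_\beta$ be a smooth map from a $\mathsf T$-proper space of semistable objects decorated by lines or flags. Trivializing a tautological line lifts $\pi$ to $f:N\to\mathcal M_\beta$. Put
$$\Omega(N)=f_*\big([N]^{\rm vir}_{\mathsf T}\cap e(T_\pi)\big)\in L_\beta.$$
The lift does not affect the virtual class, since $\mathbb E$ has weight zero and Atiyah classes of line bundles vanish on affines. By (4.1), it does not affect $\Omega(N)$ either. For a projective or flag bundle $N'\to N$,
$$\Omega(N')=\chi(\text{fibre})\,\Omega(N).\tag{4.3}$$

Write $\Omega^V_\beta=\Omega(N^V_\beta)$. The invariants $\epsilon^\sigma_\beta=\langle\mathcal M^\sigma_\beta\rangle$ are defined recursively by
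$$\Omega^V_\beta=\sum_{\substack{\beta_1+\dots+\beta_n=\beta\\ \beta_i\in B}}\frac{v(\beta_1)}{n!}\,[\epsilon^\sigma_{\beta_n},[\cdots,[\epsilon^\sigma_{\beta_2},\epsilon^\sigma_{\beta_1}]\cdots]].\tag{4.4}$$
This is [B, Definition 5.13], normalized as in [BKLT].

The stack of objects with a vector in $V(E)$ has the same homology as its base. The bracket for pairs in [B, Definition 5.11] therefore becomes an action of the classes in $L$ on homology. I write it as $x\cdot y$. It is given by (4.2) with the extra factor $e(tV(E_1))$ in the denominator.

Let $[N_\beta]\in H(\mathcal M_\beta)$ be the pushforward of $[N^V_\beta]^{\rm vir}_{\mathsf T}$, and let $[N_0]$ be the class of the zero object.

### 4.3 Wall-crossing theorem

Recall Joyce's coefficients for a word $\underline\alpha=(\alpha_1,\dots,\alpha_n)$ with sum $\alpha$. Suppose that for each $i<n$ exactly one of
$$\phi(\alpha_i)>\phi(\alpha_{i+1}),\qquad\phi'(\alpha_1+\dots+\alpha_i)>\phi'(\alpha_{i+1}+\dots+\alpha_n)$$
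holds. Then $S(\underline\alpha;\sigma,\sigma')=(-1)^r$, where $r$ counts the occurrences of the second inequality. Otherwise $S=0$.

In free variables $\epsilon_\gamma$, let $\delta_\beta$ be the degree $\beta$ part of $\exp\sum_{\phi(\gamma)=\phi(\beta)}\epsilon_\gamma$. Put $\delta'_\beta=\sum S(\underline\beta;\sigma,\sigma')\delta_{\beta_1}\cdots\delta_{\beta_m}$, summed over words with sum $\beta$. Then $U(\underline\alpha;\sigma,\sigma')$ is the coefficient of $\epsilon_{\alpha_1}\cdots\epsilon_{\alpha_n}$ in
$$\log\Big(1+\sum_{\phi'(\beta)=\phi'(\alpha)}\delta'_\beta\Big).$$
By the definition of $\widetilde U$ [J1, Theorem 5.4], formula (1.1) is equivalent to ii) below.

**Theorem 4.1.** *Under Assumptions 5.1–5.3, the following hold for $\alpha\in\mathscr E$ and $\sigma,\sigma'\in W$.*

i) *If $\mathcal M^\sigma_\alpha$ has no strictly semistable objects, then $\epsilon^\sigma_\alpha$ maps to $[M^\sigma_\alpha]^{\rm vir}$ in $H(\mathcal M^{\rm rig}_\alpha)$, where $M^\sigma_\alpha$ is the moduli space of stable objects.*

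ii) *In the enveloping algebra of $L$,*
$$\epsilon^{\sigma'}_\alpha=\sum_{\alpha_1+\dots+\alpha_n=\alpha}U(\underline\alpha;\sigma,\sigma')\,\epsilon^\sigma_{\alpha_1}\cdots\epsilon^\sigma_{\alpha_n}.$$

iii) *The class $\epsilon^\sigma_\alpha$ is independent of the framing.*

iv) *The Joyce–Song formula holds:*
$$[N_\alpha]=\sum_{\substack{\alpha_1+\dots+\alpha_n=\alpha\\ \alpha_i\in B}}\frac1{n!}\,\epsilon^\sigma_{\alpha_n}\cdots\epsilon^\sigma_{\alpha_1}\cdot[N_0].$$

Assumption 5.3 c) is used only for iii) and iv). Without it, ii) holds whenever iii) is known, or whenever one framing is defined on all the objects involved. These are the two situations of [B, Theorem 4.12].

**Remark 4.2.** All these classes are pushed forward from $\mathcal M^{\mathsf T}$. With the bracket of [B, Definition 4.7], however, (1.1) can fail before pushing forward. Take two parallel arrows of distinct weights. The class of the moduli space $\mathbb P^1$ is non-zero on two components of $\mathcal M^{\mathsf T}$, while the bracket of the two point classes lies on one.

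## 5 Assumptions

### 5.1 Assumptions on the category and on stability conditions

Fix a set $\mathscr E$ of classes and a space $W$ of weak stability conditions on which phases vary continuously.

**Assumption 5.1.** For $\alpha\in\mathscr E$, the union of the $\mathcal M^\sigma_\alpha$ is a CY4 stack, and its structure has weight zero for $\rho$. For $\beta,\gamma$ of equal phase with sum in $\mathscr E$, pull back $\mathbb E^\vee$ to $\mathcal M^\sigma_\beta\times\mathcal M^\sigma_\gamma$ and grade it by scaling the first summand. Its weight zero part is the product theory. The rest is $P\oplus P^\vee[-2]$, with $P$ of weight one and class $\Theta$. The orientations satisfy $\mu^*o_{\beta+\gamma}=\varepsilon_{\beta,\gamma}\,o_\beta\,o_\gamma\,o(P)$.

Call a word *relevant* if, for some $\sigma,\sigma'\in W$, its entries are $\sigma$-effective and it can be cut into blocks with the following two properties. Each block has $U(-;\sigma,\sigma')\ne0$, and the sums of the blocks have equal $\sigma'$-phase.

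**Assumption 5.2** (from [B, Assumption 5.1]). Let $\alpha\in\mathscr E$ and $\sigma\in W$.

a) Harder–Narasimhan filtrations and framings exist, and $\mathcal M^\sigma_\alpha$ is open and of finite type. Without strictly semistables, $M^\sigma_\alpha$ is $\mathsf T$-proper. If $\alpha=\beta+\gamma$ with equal phases, then $\beta,\gamma\in\mathscr E$, and a positive integer-valued function $\operatorname{rk}=\operatorname{rk}_\sigma$ is additive on such sums.

b) Finitely many relevant words have sum $\alpha$. Their entries lie in $\mathscr E$, as (1.1) presupposes. In particular, $B$ is finite.

c) Any two points of $W$ are joined by a path $\sigma_\tau$ with the following property. Let $\sigma=\sigma_\tau$ and $\sigma'=\sigma_{\tau'}$, with $\tau'\ne\tau$ close to $\tau$. Then there is an additive real function $\lambda$ with $\lambda(\alpha)=0$ such that, for $\beta\in B\setminus\{\alpha\}$,
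$$\lambda(\beta)<0\iff\phi'(\beta)<\phi'(\alpha-\beta).$$

### 5.2 Assumptions on flags and master spaces

Fix $\sigma,\alpha,V,\lambda$ and put $n=v(\alpha)$. Let $\beta\in B$ and $I\subset\{1,\dots,n\}$ with $|I|=v(\beta)$. An *$I$-flag* on $E\in\mathcal M^\sigma_\beta$ is a filtration $V_1\subset\dots\subset V_n=V(E)$ whose dimension jumps by one exactly at the indices in $I$. An admissible subobject and its quotient inherit flags with complementary index sets.

Choose $1\gg\xi_1\gg\dots\gg\xi_n>0$, linearly independent over the field $\mathbb K=\mathbb Q(\lambda(B))$. For $s\in[0,1]$ put
$$\nu_s(\beta,I)=\frac{s\lambda(\beta)+\sum_{i\in I}\xi_i}{\operatorname{rk}\beta}.$$
A flagged object is semistable if no admissible subobject has larger slope. Let $\mathrm{Fl}^s_{\beta,I}$ be the rigidified semistable locus.

Call $s$ *critical* if $\nu_s(\beta,I)=\nu_s(\gamma,J)$ for some $I\ne J$. Such an equality reads
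$$\frac{\sum_I\xi_i}{\operatorname{rk}\beta}-\frac{\sum_J\xi_j}{\operatorname{rk}\gamma}=sc\qquad\text{with }c\in\mathbb K,$$
and its left side is small and non-zero. So there are finitely many critical values, and $0$ and $1$ are not critical. Two such equalities at the same $s$ have proportional coefficient vectors. If $I$ and $J$ are disjoint, they are the positive and negative supports of this vector. Therefore:

> (∗) At a critical $s$, at most one pair $\{I,J\}$ of disjoint sets occurs in an equality of slopes.

I use two kinds of stack $\mathcal X\to\mathcal M^\sigma_\beta$. Each has two tautological lines $\ell_1,\ell_2$ and two types of subobject.

**(F)** Let $s$ be critical with pair $\{I,J\}$, where $\min I<\min J$. The stack $\mathcal X$ consists of $\nu_s$-semistable objects with an $(I\sqcup J)$-flag. The lines are the graded pieces at $\min I$ and $\min J$. An admissible subobject of the same slope has type 1 or 2 according as its index set is $I$ or $J$.

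**(J)** Let $V,V'$ be framings. The stack $\mathcal X$ consists of objects with lines $\ell_1\subset V(E)$ and $\ell_2\subset V'(E)$ that together generate $E$. A proper admissible subobject has type $i$ if it contains $\ell_i$.

Let $X_+\subset\mathcal X^{\rm rig}$ be the locus with no subobject of type 2, and $X_-$ the locus with none of type 1. The *master space* is
$$\mathbb M=\big\{(x,[p_1:p_2])\in\mathbb P(\ell_1\oplus\ell_2):\ x\in X_+\text{ if }p_1=0,\ \ x\in X_-\text{ if }p_2=0\big\}.$$
Let $\mathbb G_m$ scale $p_2$, and put $\mathbb T=\mathsf T\times\mathbb G_m$. For a weight $w$ of $\mathsf T$, let $\mathsf T_w\cong\mathsf T$ be the kernel of the character $z+w$.

**Assumption 5.3.**

a) Semistability of flagged objects and of Joyce–Song pairs is open. A direct sum of two semistable flagged objects of equal slope is semistable.

b) The Joyce–Song spaces, and the flag spaces at non-critical $s$, are $\mathsf T$-proper. In case (F), $\mathbb M$ is a separated algebraic space of finite type, and each $\mathbb M^{\mathsf T_w}$ is proper with the equivariant resolution property.

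c) In case (J), $\mathcal X$ is open and $\mathbb M$ satisfies b). If $\ell_i$ generates $E_i$ for $i=1,2$, then the two lines generate $E_1\oplus E_2$.

Part b) is [B, Assumption 5.10 a)], with $\xi_i=\mu_i+\dots+\mu_n$. The two arrows into the extra vertex there are linear forms on $\ell_1$ and $\ell_2$, and $[p_1:p_2]$ is the kernel of their sum. Part a) is used in [B, §5.2 and Proposition 8.6]. Part c) enters the proof of [B, Proposition 7.2] through [J2, §9]. Conditions of both kinds are explicit in [KLT, §1.3.2].

## 6 Checking assumptions

### 6.1 Quivers and local CY fourfolds

In a CY4 category, $\mathbb E^\vee=\operatorname{RHom}(E,E)[1]$. Symmetry and isotropy come from the $(-2)$-shifted symplectic structure [BD, BKP]. By bilinearity, Assumption 5.1 reduces to the choice of orientations, which is [B, Assumption 4.4].

For a quiver, the double cover of orientations is pulled back from the connected and simply connected stack $B\mathrm{GL}(\underline d)$. So orientations exist and the signs are constant.

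For $r:X=\operatorname{Tot}(K_Y)\to Y$, the complex $\mathbb E^\vee$ is an extension of $P_Y=\operatorname{RHom}_Y(r_*E,r_*E)[1]$ by $P_Y^\vee[-2]$. One may take the orientation $o(P_Y)$, with signs $(-1)^{\chi_Y(\beta,\gamma)}$.

For pairs $I=[O\to F]$ on $X$, the semistable stack is the product of a fixed-determinant stack with $B\mathbb G_m$. Give it the tangent complex $\operatorname{RHom}(I,I)_0[1]\oplus\mathcal O[1]\oplus\mathcal O[-3]$. Orient it by adding $\operatorname{RHom}(O,F)$ to $P_Y$.

For a compactly supported sheaf $G$, the trace on $\operatorname{RHom}(G,G)$ vanishes. Indeed, it factors through the cohomology of $\mathcal O(-D_\infty)$ on $\mathbb P(\mathcal O\oplus K_Y)$, which is zero. So $\operatorname{RHom}(G\oplus I,G\oplus I)_0$ splits as Assumption 5.1 requires. For pairs on other fourfolds, additivity is a hypothesis in [B, Assumption 6.9 d)] as well.

### 6.2 Parts a) and c) of Assumption 5.3

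Call $\sigma$ *tame* if the following hold for objects of $\mathcal C$ with class in $B$:

- intersections of admissible subobjects are admissible;
- every subobject of phase $\phi(\alpha)$ lies in an admissible one, its *saturation*, with the same values of $\operatorname{rk}$ and $\lambda$.

Stability conditions in the strict sense, such as Gieseker stability and quiver slope stability, are tame because $\mathcal C$ is an abelian subcategory. Slope stability of sheaves is tame for the usual $\operatorname{rk}$ and $\lambda$, by ordinary saturation. The DT/PT family is tame because a proper subobject of the given phase is 0-dimensional or has 0-dimensional quotient.

**Lemma 6.1.** *In the categories of Theorem 1.1, let $\sigma$ be tame. Then Assumption 5.3 a) holds, and b) implies c).*

*Proof.* The framings are left exact on all of $\mathcal A$, and $\sum_{i\in I}\xi_i$ increases with the dimensions of the steps of the flag. By saturation, one may test stability on all subobjects with class in $B$, admissible or not. Openness then follows from properness of Quot schemes.

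Let $E'\subset E_1\oplus E_2$ be admissible. Replace it by the sum of $E'\cap E_1$ and the saturation of its image in $E_2$. This preserves $\operatorname{rk}$ and $\lambda$, and does not decrease the dimension of its intersection with any step of a split flag. This proves a). If $E'$ contains generating lines of both summands, then $E'\cap E_i=E_i$. This proves the last statement of c).

It remains to treat $\mathbb M$ in case (J). It is quasi-projective over $\mathcal M^\sigma_\beta$, which is a linearized quotient of a quasi-projective scheme. So it has the equivariant resolution property. It is also projective over the stack $N$ of objects with a generating vector $p=(p_1,p_2)\in V(E)\oplus V'(E)$. It suffices to show that $N$ is a separated algebraic space with proper $\mathsf T_w$-fixed loci.

*Separatedness.* A non-zero map between semistable objects of class $\beta$ cannot kill $p$. Otherwise its kernel and cokernel would have the same class, hence phase $\phi(\alpha)$, and the saturation of the kernel would be a proper admissible subobject containing $p$. So $N$ has trivial stabilizers.

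Given two families over a discrete valuation ring with uniformizer $\varpi$, multiply a generic isomorphism by a power of $\varpi$ so that it extends and is non-zero modulo $\varpi$. The exponent cannot be positive by the above. It cannot be negative because $p\not\equiv0$. The same applies to the inverse, so $N$ is separated.

*Properness.* I follow Langton [L]. Let $(E,p_1,p_2)$ be a $\mathsf T_w$-fixed point over the fraction field of a complete valuation ring $R$ as above. Let $E_1$ be the smallest admissible subobject containing $p_1$. As $c\to0$, the point $(E,c^{-1}p_1,p_2)$ tends to $(E_1,p_1)\oplus(E/E_1,p_2)$. The non-zero summands are $\mathsf T$-fixed Joyce–Song pairs, so they extend over $R$ by b), after a finite extension. Extendability is $\varpi$-adically open, so $(E,\varpi^{-m}p_1,p_2)$ extends for some $m\ge0$.

Suppose $m>0$. Let $E_2$ be the smallest admissible subobject of the special fibre $E_0$ containing $p_2$. If $E_2=E_0$, the same family extends $(E,p_1,p_2)$. Otherwise replace the family by the kernel of its map to $E_0/E_2$. The new special fibre has a subobject $E_0/E_2$ generated by $\varpi^{1-m}p_1$, with quotient $E_2$ generated by $p_2$. This lowers $m$ by one, so the process terminates. ∎

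## 7 Proving wall-crossing

Part i) is immediate. In that case $B=\{\alpha\}$, and $N^V_\alpha$ is a projective bundle over $M^\sigma_\alpha$. On an affine chart, $\mathbb E$ is the sum of the rigidified obstruction theory and $\mathcal O[-1]\oplus\mathcal O[3]$. The extra summands cancel in $\mathbb F_g$ against the extra $\mathcal O$ in $K$ and its dual. So the virtual class is pulled back from $M^\sigma_\alpha$, and $\Omega^V_\alpha=v(\alpha)\epsilon^\sigma_\alpha$ maps to $v(\alpha)[M^\sigma_\alpha]^{\rm vir}$.

### 7.1 Simple walls

For $\beta=\beta_1+\beta_2$ with $\beta_i\in B$, define $Z_1,Z_2$ as follows. In case (J), they are $N^V_{\beta_1}$ and $N^{V'}_{\beta_2}$. In case (F), consider only splittings with $\nu_s(\beta_1,I)=\nu_s(\beta_2,J)$, and take $\mathrm{Fl}^s_{\beta_1,I}$ and $\mathrm{Fl}^s_{\beta_2,J}$. By (∗), these two spaces have no strictly semistables and do not change near $s$.

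**Proposition 7.1.** *In both cases,*
$$\Omega(X_+)-\Omega(X_-)=\sum_{\beta_1+\beta_2=\beta}[\Omega(Z_1),\Omega(Z_2)].$$

*Proof.* Trivializing $\ell_2$ gives a smooth $\mathbb G_m$-invariant map $f:\mathbb M\to\mathcal M_\beta$. Let $T_\pi$ be the relative tangent bundle of $\mathcal X\to\mathcal M_\beta$, and put $h=c_1(\ell_1)$.

*Fixed loci.* The divisors $X_+=\{p_1=0\}$ and $X_-=\{p_2=0\}$ are fixed, with normal bundles $t^{-1}\ell_1$ and $t\ell_1^{-1}$. Any other fixed point is a decorated object with a grading in which $\ell_1$ has weight 1 and $\ell_2$ has weight 0.

There are exactly two graded pieces. In case (F), the pieces are semistable of equal slope, so (∗) applies. In case (J), the two lines generate. Conversely, all such direct sums lie in $\mathcal X$ by Assumption 5.3.

The remaining fixed locus is therefore $\bigsqcup Z_1\times Z_2$, with universal object $tE_1\oplus E_2$. On it, $T_f^{\rm mov}=T_\pi^{\rm mov}$ and $T_\pi^{\rm fix}=T_{\pi_1}\oplus T_{\pi_2}$. By (3.2) and Assumption 5.1, omitting inclusions,
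$$[\mathbb M]^{\rm vir}_{\mathbb T}=\frac{[X_+]^{\rm vir}_{\mathsf T}}{h-z}+\frac{[X_-]^{\rm vir}_{\mathsf T}}{z-h}+\sum\varepsilon_{\beta_1,\beta_2}\frac{[Z_1]^{\rm vir}_{\mathsf T}\boxtimes[Z_2]^{\rm vir}_{\mathsf T}}{e(t\Theta)\,e(T_\pi^{\rm mov})}.\tag{7.1}$$

*Absence of poles.* Work over $\mathbb Q(\mathfrak t)[z]$, with the forms $z+w$ inverted. A product of these forms clears the denominators of (7.1).

Fix $w$ and apply Proposition 3.2 to $\mathbb M^{\mathsf T_w}$. It writes (7.1) as $[\mathbb M^{\mathsf T_w}]^{\rm vir}$ divided by an Euler class with non-zero $\mathsf T_w$-weights. That Euler class is invertible modulo $z+w$, so some polynomial prime to $z+w$ also clears the denominators. This computation takes place in the homology of $\mathbb M^{\mathsf T_w}$, which is torsion-free once $z+w$ is inverted.

These polynomials have no common factor. Hence (7.1) comes from $H^{\mathbb T}_*(\mathbb M)\otimes\mathbb Q(\mathfrak t)$.

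*The residue.* Cap (7.1) with $e(T_\pi)$ and push forward along $f$. Since $\mathbb G_m$ acts trivially on $\mathcal M_\beta$, the result is a power series in $z$, so its residue vanishes.

The first two terms contribute $-\Omega(X_+)+\Omega(X_-)$. In the third, $e(T_\pi^{\rm mov})$ cancels. By (4.1), the pushforward of the family $tE_1\oplus E_2$ is $\mu_*(e^{zD}\otimes1)$. So the third term contributes the bracket (4.2). ∎

### 7.2 Independence of the framing and the Joyce–Song formula

Take the subalgebra of the enveloping algebra of $L$ generated by the $L_\beta$ with $\beta\in B$. Its homogeneous parts of degree outside $B\cup\{0\}$ span an ideal. Let $\mathsf A$ be the quotient. Elements of $\mathsf A$ without constant term are nilpotent.

Let $\partial_V$ be the derivation that multiplies degree $\beta$ by $v(\beta)$. Put
$$\Omega^V=\sum_{\beta\in B}\Omega^V_\beta,\qquad g=\exp\sum_{\beta\in B}\epsilon^\sigma_\beta.$$
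By the formula for the derivative of an exponential, (4.4) says exactly that
$$\partial_Vg=\Omega^Vg.\tag{7.2}$$
Since $v>0$, an equation of this form has a unique solution with any given constant term.

*Proof of iii).* In case (J), $X_+$ is a $\mathbb P(V)$-bundle over $N^{V'}_\beta$, and $X_-$ is a $\mathbb P(V')$-bundle over $N^V_\beta$. Proposition 7.1 and (4.3) give
$$\partial_V\Omega^{V'}-\partial_{V'}\Omega^V=[\Omega^V,\Omega^{V'}].$$
Together with (7.2), this shows that $y=\partial_{V'}g-\Omega^{V'}g$ satisfies $\partial_Vy=\Omega^Vy$. Its constant term is zero, so $y=0$. Thus $g$ also solves (7.2) for $V'$. ∎

*Proof of iv).* Take $V'=V$. Cap (7.1) only with the Euler class of the tangent bundle along the choice of $\ell_1$, and take the residue as before.

- The locus $X_+$ gives $-v(\beta)[N_\beta]$.
- On $Z_1\times Z_2$, the factor $e(tV(E_1))$ remains in the denominator. This gives $\Omega^V_{\beta_1}\cdot[N_{\beta_2}]$.
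- The locus $X_-$ is a bundle $p:\mathbb P(V)\to N^V_\beta$, with the universal object twisted by $\mathcal O(1)$. Since $p_*c_1(\mathcal O(1))^j=\operatorname{Res}_z z^j/e(tV)$, formula (4.1) shows that it gives $\Omega^V_\beta\cdot[N_0]$.

So $[N]=[N_0]+\sum_\beta[N_\beta]$ satisfies $\partial_V[N]=\Omega^V\cdot[N]$. So does $g\cdot[N_0]$, and the two are therefore equal. ∎

### 7.3 Wall-crossing for flags

Work in $\mathsf A[u_1,\dots,u_n]/(u_1^2,\dots,u_n^2)$ with central $u_i$, and write $u_I=\prod_{i\in I}u_i$. For non-critical $s$, put
$$x_{\beta,I}(s)=u_I\,\Omega(\mathrm{Fl}^s_{\beta,I}),\qquad G(s)=\prod_{(\beta,I)}\big(1+x_{\beta,I}(s)\big).$$
The factors are ordered by decreasing $\nu_s$. Factors of equal slope have the same $I$, so they commute.

**Lemma 7.2.** *$G(s)$ is independent of $s$.*

*Proof.* Only critical values matter. Fix one, with nearby values $s_-<s<s_+$, and group the factors by their slope at $s$. The order of the groups does not change.

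By (∗), the only non-zero products within a group pair an index set $I$ with the disjoint set $J$. The only terms that can jump have index set $I\sqcup J$.

Since $\min I<\min J$, the slope for $I$ is the larger one at parameter $0$. The difference of the two slopes is affine in the parameter, so $I$ precedes $J$ at $s_-$ and follows it at $s_+$. In particular $X_\pm=\mathrm{Fl}^{s_\pm}_{\beta,I\sqcup J}$. The product over a group on the two sides is
$$1+\sum x(s_-)+\sum x_{\beta_1,I}\,x_{\beta_2,J}\qquad\text{and}\qquad1+\sum x(s_+)+\sum x_{\beta_2,J}\,x_{\beta_1,I}.$$
These agree by Proposition 7.1. ∎

For $y\in\mathsf A$, write $y(u)=\sum_\beta u^{v(\beta)}y_\beta$. This operation is multiplicative.

**Lemma 7.3.** *Suppose $\partial_Vy=\omega y$, where $y$ has constant term $1$ and $\omega$ has none. Then*
$$y(u_1+\dots+u_n)=\prod_{i=1}^n\Big(1+\sum_{\beta}\ \sum_{\substack{|I|=v(\beta)\\ \min I=i}}(|I|-1)!\,u_I\,\omega_\beta\Big),$$
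*with $i$ increasing from left to right.*

*Proof.* Put $u=u_{i+1}+\dots+u_n$. As $u_i^2=0$, Taylor's formula is exact:
$$y(u_i+u)=y(u)+u_i\frac{dy}{du}(u)=\Big(1+u_i\sum_\beta u^{v(\beta)-1}\omega_\beta\Big)y(u).$$
Expand $u^{v(\beta)-1}$ and iterate. ∎

Put $\nu=\lambda/\operatorname{rk}$. Let $N'_\beta$ parametrize pairs $(E,\ell)$ such that each proper non-zero admissible $E'$ has $\nu(E')\le\nu(E)$, with strict inequality if $\ell\subset V(E')$.

Since the $\xi_i$ are small and decrease rapidly, semistability at $s=0$ and $s=1$ depends only on the first line of the flag. More precisely, $\mathrm{Fl}^0_{\beta,I}$ and $\mathrm{Fl}^1_{\beta,I}$ are flag bundles over $N^V_\beta$ and $N'_\beta$, and the fibres have Euler characteristic $(|I|-1)!$. Put $\Omega'_\beta=\Omega(\mathrm{Fl}^1_{\beta,I})/(|I|-1)!$, which does not depend on $I$.

For $c\in\mathbb R$, let $g_c$ be the solution with constant term $1$ of
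$$\partial_Vg_c=\Big(\sum_{\nu(\beta)=c}\Omega'_\beta\Big)g_c.$$

**Proposition 7.4.** *One has $g=\prod_cg_c$, in decreasing order of $c$.*

*Proof.* At $s=0$, the factors of $G$ are ordered by $\min I$. At $s=1$, they are ordered first by $\nu(\beta)$ and then by $\min I$. Terms with the same $\min I$ multiply to zero. Lemma 7.3 therefore gives
$$G(0)=g(u_1+\dots+u_n),\qquad G(1)=\prod_cg_c(u_1+\dots+u_n).$$
Apply Lemma 7.2, and note that $(u_1+\dots+u_n)^m\ne0$ for $m\le n$. ∎

### 7.4 Nearby stability conditions

**Lemma 7.5.** *Let $\sigma'$ be close to $\sigma$, and let $\beta\in B$.*

1. *The $\sigma'$-semistable objects of class $\beta$ lie in $\mathcal C$.*
2. *The $\sigma'$-Harder–Narasimhan factors of an object of $\mathcal M^\sigma_\beta$ lie in $\mathcal C$.*
3. *The $\sigma'$-admissible subobjects of an object of $\mathcal M^{\sigma'}_\beta$ are admissible for $\sigma$.*

*Proof.* Suppose an object is semistable for one stability condition in $W$. Its Harder–Narasimhan type for another one has $S=1$. Cut this word into as many blocks as possible that have $S\ne0$ and whose sums have equal phase for the first condition. Then $U=S$ on each block, so the word is relevant. Hence only finitely many types occur.

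For $\sigma'$ close to $\sigma$, strict inequalities between the $\sigma$-phases of finitely many classes persist. So the first step of a non-trivial $\sigma$-filtration also destabilizes for $\sigma'$. This proves 1). The same argument applies to the finitely many entries of relevant words with sum $\beta$.

In 2), the $\sigma$-phases of the factors are weakly decreasing. The first is at most $\phi(\beta)$ and the last is at least $\phi(\beta)$, so they are all equal. In 3), the classes of the subobject and the quotient form a relevant word. Their $\sigma'$-phases agree, so their $\sigma$-phases do too. In both cases, conclude by 1) for these classes. ∎

**Proposition 7.6.** *Let $\sigma=\sigma_\tau$ and $\sigma'=\sigma_{\tau'}$, with $\tau'$ close to $\tau$. Then*
$$\epsilon^\sigma_\alpha=\sum_{\substack{\alpha_1+\dots+\alpha_m=\alpha\\ \alpha_i\in B}}U(\underline\alpha;\sigma',\sigma)\,\epsilon^{\sigma'}_{\alpha_1}\cdots\epsilon^{\sigma'}_{\alpha_m}.$$

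*Proof.* Put $c_0=\phi'(\alpha)$. For $\beta\in B$, Assumption 5.2 c) gives
$$\phi'(\beta)>c_0\ \Rightarrow\ \lambda(\beta)>0\ \Rightarrow\ \phi'(\beta)\ge c_0,$$
and likewise with the inequalities reversed. Moreover:

> (∗∗) If classes $\beta_i\in B$ of phase $c_0$ add up to $\beta\in B$ with $\lambda(\beta)=0$, then every $\lambda(\beta_i)$ is zero.

Indeed, $\alpha-\beta$ is zero or has phase $c_0$. So $\alpha-\beta_i$ is zero or a sum of classes of phase $c_0$.

Let $\lambda(\beta)=0$ and $\beta=\gamma+\gamma'$ in $B$. It follows that $\lambda(\gamma)$ is positive, zero or negative according as $\phi'(\gamma)$ is greater than, equal to or less than $\phi'(\gamma')$.

By Lemma 7.5, an object of $\mathcal M^\sigma_\beta$ is then $\sigma'$-semistable exactly when all its admissible subobjects have $\lambda\le0$. Its $\sigma'$-admissible subobjects are the admissible ones with $\lambda=0$, since such a subobject and its quotient satisfy the same criterion. So $N'_\beta$ is the Joyce–Song space for $\sigma'$. By (7.2) for $\sigma'$,
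$$g_0=\exp\sum_{\lambda(\beta)=0}\epsilon^{\sigma'}_\beta.$$

I claim that $g$ equals
$$y=\prod_c\exp\sum_{\phi'(\beta)=c}\epsilon^{\sigma'}_\beta,$$
taken in decreasing order of $c$. By induction on $\operatorname{rk}\alpha$, they agree in all degrees other than $\alpha$.

Any element $x$ with constant term $1$ factors uniquely as $x_{>}x_{=}x_{<}$, where the non-constant terms of the three factors have $\lambda>0$, $\lambda=0$ and $\lambda<0$. This is seen degree by degree. The recursion also shows that $(x_=)_\alpha-x_\alpha$ is a polynomial in the $x_\beta$ with $\beta\ne\alpha$. It therefore suffices to prove $y_==g_=$.

Proposition 7.4 gives $g_==g_0$. The factors of $y$ with $c\ne c_0$ are absorbed into $y_>$ and $y_<$. So $y_=$ is a universal polynomial in the $\epsilon^{\sigma'}_\beta$ of phase $c_0$. By (∗∗), those with $\lambda(\beta)\ne0$ do not occur in it. Setting them to zero gives $y_==g_0$, which proves the claim.

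On words of constant $\sigma$-phase, $S(-;\sigma',\sigma)$ is $1$ if the $\sigma'$-phases strictly decrease, and $0$ otherwise. So the degree $\alpha$ part of $\log g=\log y$ is the stated formula. ∎

### 7.5 Following the path

I use two combinatorial facts from [J1, §4].

- *Composition.* The coefficient $U(\underline\alpha;\sigma,\sigma)$ is $1$ for words of length one and $0$ otherwise. Moreover,
$$U(\underline\alpha;\sigma',\sigma'')=\sum U(\underline\beta;\sigma,\sigma'')\prod_jU(\underline\alpha_j;\sigma',\sigma),\tag{7.3}$$
summed over all ways to cut $\underline\alpha$ into blocks $\underline\alpha_j$ with sums $\beta_j$.
- *Extremal entries.* Suppose $S(\underline\gamma;\sigma',\sigma)\ne0$, and let $\gamma$ be the sum of $\underline\gamma$. Then some entry of maximal $\sigma'$-phase has $\sigma$-phase at most $\phi(\gamma)$. Likewise, some entry of minimal $\sigma'$-phase has $\sigma$-phase at least $\phi(\gamma)$.

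Fix a word, and take $\sigma'$ so close to $\sigma$ that strict $\sigma$-inequalities between sums of its entries persist. An entry of maximal $\sigma'$-phase then has maximal $\sigma$-phase, and likewise for minima. By the second fact, $S(-;\sigma',\sigma)$ vanishes unless the $\sigma$-phase is constant. From its definition, so does $U(-;\sigma',\sigma)$.

*Proof of ii).* Join the two stability conditions by a path $\sigma_\tau$, $\tau\in[0,1]$, as in Assumption 5.2 c). Put
$$F(\tau)=\sum_{\alpha_1+\dots+\alpha_m=\alpha}U(\underline\alpha;\sigma_\tau,\sigma_1)\,\epsilon^{\sigma_\tau}_{\alpha_1}\cdots\epsilon^{\sigma_\tau}_{\alpha_m}.$$
Only relevant words contribute.

Fix $\tau$ and take $\tau'$ close to it. Substitute Proposition 7.6 for each factor in $F(\tau)$. The words occurring in the result, or in $F(\tau')$, lie in a finite set independent of $\tau'$.

Consider a word in this set with $\sigma_{\tau'}$-effective entries. Its entries are $\sigma_\tau$-effective by Lemma 7.5. Hence so is the sum of any block of constant $\sigma_\tau$-phase. The coefficient of this word in $F(\tau)$ is therefore the part of the sum (7.3), for $(\sigma',\sigma,\sigma'')=(\sigma_{\tau'},\sigma_\tau,\sigma_1)$, in which every block has constant $\sigma_\tau$-phase. The other terms vanish by the preceding paragraph.

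Thus $F(\tau)=F(\tau')$, so $F$ is locally constant. Hence $F(0)=F(1)=\epsilon^{\sigma_1}_\alpha$, which is ii). ∎
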